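\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title[Non-periodicity and undecidability for the JPA]{Jacobi-Perron algorithms: non-periodicity over finite fields and undecidability over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lagrange's theorem fails for the Jacobi-Perron Algorithm (JPA) over
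$\bbF_{2}[t]$ and $\bbF_{3}[t]$, by giving bases of cubic and quartic function
fields, respectively, whose expansions are not periodic. For the classical JPA,
we prove that no algorithm decides whether a one-parameter polynomial family of
cubic pairs is purely periodic, or has bounded period length. Deciding pure
periodicity for a single cubic pair is coNP-hard.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$ and $\balpha=\left( \alpha_{1},\ldots,\alpha_{n-1} \right) \in \bbR^{n-1}$.
The Jacobi-Perron Algorithm (JPA) \cite{J,P} starts from a positive multiple,
$\bx^{(0)}$, of $(1,\balpha)$ and repeats the step
\begin{equation}
\label{eq:step}
\left( x_{0},\ldots,x_{n-1} \right) \longrightarrow
\left( x_{1}-a_{1}x_{0},\ldots,x_{n-1}-a_{n-1}x_{0},x_{0} \right),
\end{equation}
where $a_{i}=\lfloor x_{i}/x_{0} \rfloor$, for as long as $x_{0} \neq 0$. We write
$\bx^{(\nu)}$ for the vector reached after $\nu$ steps,
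$\left( 1,\balpha^{(\nu)} \right)$ for its multiple with first coordinate $1$, and
$\ba^{(\nu)}$ for the vector of integer parts of $\balpha^{(\nu)}$.
The expansion is {\it periodic} if the sequence of $\balpha^{(\nu)}$'s is
eventually periodic, and {\it purely periodic} if there is no preperiod. The
least period length is denoted by $\ell_{1}$.

For $n=2$, which is the case of ordinary continued fractions, three theorems
describe periodicity. Lagrange's theorem says that every real quadratic
irrational has a periodic expansion. Galois' theorem says that this expansion is
purely periodic exactly when the number exceeds $1$ and its conjugate lies in
$(-1,0)$. Schinzel \cite{Sch} characterised the polynomials, $f$, for which the
period length of $\sqrt{f(t)}$ stays bounded as $t$ runs through the positive
integers. This paper concerns the analogues of all three. The first is the
subject of a problem that goes back to Jacobi.

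\begin{question}
Must the JPA expansion of $\balpha$ be periodic if $1,\alpha_{1},\ldots,\alpha_{n-1}$
is a basis of a field of degree $n$ over $\bbQ$?
\end{question}

Many periodic expansions are known. Bernstein's families are collected in
\cite{B}, and Paysant-Le Roux and Dubois \cite{PD2} found periodic bases in every
real number field. Levesque and Rhin \cite{LR} obtained cubic families with
arbitrarily long periods. Voutier \cite{V} gave purely periodic families,
depending linearly on a parameter $t$, for every $n$ and every period length at
least $n$. Adam and Rhin \cite{AR} showed that only finitely many purely periodic
expansions belong to a given unit. Karpenkov \cite{K1,K2} proved periodicity for
cubic vectors under a different algorithm, which uses their conjugates.

For the JPA itself, computations \cite{EH,V} point to a negative answer. Voutier
conjectures, for example, that $\left( m^{1/3},m^{2/3} \right)$ is not periodic when
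$m=x^{3}-x$ with $x \geq 2$. No counterexample has been proved.

The JPA is also defined over formal Laurent series (see \cite{PD1,FW}). Here
$\bbZ$, $\bbQ$ and $\bbR$ are replaced by $\bbF[t]$, $\bbF(t)$ and $\bbF((1/t))$
for a field $\bbF$, and $\lfloor \cdot \rfloor$ is the polynomial part. When $\bbF$
is finite, Lagrange's theorem holds for $n=2$ \cite{A}, so the Question arises in
the same way. We answer it negatively for $n=3$ in characteristic $2$ and for
$n=4$ in characteristic $3$. To our knowledge, these are the first proved
counterexamples for the JPA in either setting.

Over $\bbQ$, we do not settle the Question or Voutier's conjecture. We prove
instead that, already for $n=3$, there is no analogue of Galois' theorem or of
Schinzel's theorem that can be applied effectively to polynomial families.

\section{Results}

We begin with function fields, where we write $|x|=2^{\deg x}$.

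\begin{theorem}
\label{thm:1}
Let $\bbF$ be a field of characteristic $p \in \{2,3\}$ and put $n=p+1$. Let
$s,T \in \bbF[t]$ satisfy $s \mid T$, $1 \leq \deg s<\deg T$ and $p \nmid \deg T$.
Let $z \in \bbF((1/t))$ be the root of $X^{n}+TX-1$ with $|z|<1$, and put
\[
\balpha=\left( sz,\, z+z^{2} \right) \text{ if $p=2$}, \qquad
\balpha=\left( sz,\, z+z^{3},\, z^{2} \right) \text{ if $p=3$}.
\]
Then $1,\alpha_{1},\ldots,\alpha_{n-1}$ is a basis of a field of degree $n$ over
$\bbF(t)$, and the JPA expansion of $\balpha$ is not periodic. We have
$\ba^{(0)}=\mathbf{0}$, and the other $\ba^{(\nu)}$'s are as in Table~$\ref{table:a}$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{llll}
\hline
$\nu$  & $\ba^{(\nu)}$ for $p=2$ & $\nu$ & $\ba^{(\nu)}$ for $p=3$ \\ \hline
$3j+1$ & $\left( 0,T_{j}/s \right)$ & $4j+1$ & $\left( T_{j-1}^{2}/s_{j},-T_{j-1}/s_{j},T_{j}/s_{j} \right)$ \\
$3j+2$ & $(0,s)$ & $4j+2$ & $\left( 0,0,s_{j} \right)$ \\
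$3j+3$ & $\left( sT_{j},T_{j}^{2}+T_{j} \right)$ & $4j+3$ & $\left( 0,s_{j}T_{j-1},T_{j}-T_{j-1} \right)$ \\
       & & $4j+4$ & $\left( -s_{j}T_{j},T_{j},T_{j}^{2} \right)$ \\ \hline
\end{tabular}
\medskip
\caption{Here $j \geq 0$, $T_{j}=T^{p^{j}}$, $T_{-1}=0$ and $s_{j}=(-1)^{j}s$.}
\label{table:a}
\end{table}

For example, over $\bbF_{2}$ the cubic pair $\left( tz,z+z^{2} \right)$ with
$z^{3}+t^{3}z=1$ has unbounded partial quotients.

\begin{remark}
Baum and Sweet \cite{BS} and Mills and Robbins \cite{MR} used the Frobenius map to
obtain self-similar continued fractions of algebraic series. That idea readily
gives non-periodic JPA expansions of vectors of large degree. The Question
requires the degree to be exactly $n$, which is impossible for $n=2$ over a
finite field.
\end{remark}

We now return to real numbers, with $n=3$. If $\Gamma \in \GL_{3}(\bbZ)$ has an
irreducible characteristic polynomial, let $\left( 1,\balpha(\Gamma) \right)$ be
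the eigenvector for its largest real eigenvalue. Its coordinates are a basis of a
cubic field.

By a {\it test} we mean a triple $(F,M,\theta)$, where $F \in \bbZ[X]$ and
$1 \leq \theta \leq M$ are integers. An integer $x$ {\it passes} the test if the
least non-negative residue of $F(x)$ modulo $M$ is less than $\theta$.

\begin{theorem}
\label{thm:2}
Let $N,k \geq 1$ and let $\left( F_{i},M_{i},\theta_{i} \right)$, $1 \leq i \leq k$,
be tests with $\deg F_{i} \leq d$. Let $Y \geq 64(k+2)^{2}N^{4}$ be an integer
that is at least the sum of the absolute values of the coefficients of each
$F_{i}$. There is a matrix $\Gamma \in \GL_{3}(\bbZ)$, with irreducible
characteristic polynomial, for which the JPA expansion of $\balpha(\Gamma)$ is
periodic and behaves as follows.

\noindent
{\rm (a)} If no integer in $(-N,N]$ passes all $k$ tests, then the expansion is
purely periodic and $\ell_{1} \geq \lfloor N/k \rfloor$.

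\noindent
{\rm (b)} Otherwise, it is not purely periodic and $\ell_{1} \leq 6k+9$.

The entries of $\Gamma$ are explicit polynomials over $\bbZ$, depending only on
$k$ and $d$, in $N$, $Y$, the $M_{i}$, the $\theta_{i}$ and the coefficients of
the $F_{i}$.
\end{theorem}

We call $\Gamma(t) \in \GL_{3}(\bbZ[t])$ a {\it periodic cubic family} if, for every
integer $t \geq 1$, its characteristic polynomial is irreducible and the JPA
expansion of $\balpha(\Gamma(t))$ is periodic.

\begin{theorem}
\label{thm:3}
{\rm (a)} No algorithm decides, given a periodic cubic family, whether its
expansions are purely periodic for all $t \geq 1$.

\noindent
{\rm (b)} No algorithm decides, given a periodic cubic family, whether its period
lengths are bounded.

\noindent
{\rm (c)} It is coNP-hard to decide, given $\Gamma \in \GL_{3}(\bbZ)$ in binary,
whether the expansion of $\balpha(\Gamma)$ is purely periodic, even when it is
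known to be periodic.
\end{theorem}

\begin{remark}
For $n=2$, Galois' criterion consists of polynomial inequalities. So the problem
in (a) is then decidable, and the one in (c) takes polynomial time.
\end{remark}

\section{Preliminary Lemmas}

In this section, all numbers are real and $n=3$. The first lemma is due to Perron
\cite{P}. We include a short proof.

\begin{lemma}
\label{lem:indep}
If the JPA expansion of $\left( \alpha_{1},\alpha_{2} \right)$ never stops, then
$1,\alpha_{1},\alpha_{2}$ are linearly independent over $\bbQ$.
\end{lemma}

\begin{proof}
Suppose that $\left( u_{0},u_{1},u_{2} \right) \in \bbZ^{3}$ is non-zero and
orthogonal to $\bx^{(0)}$. Put
$u_{\nu+3}=u_{\nu}+a_{1}^{(\nu)}u_{\nu+1}+a_{2}^{(\nu)}u_{\nu+2}$. Then
$\left( u_{\nu},u_{\nu+1},u_{\nu+2} \right)$ is non-zero and orthogonal to
$\bx^{(\nu)}$. Let $\mu_{\nu}$ be its maximum norm.

For $\nu \geq 1$, the coordinates of $\bx^{(\nu)}$ are positive and the last is
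strictly the largest. Hence $a_{1}^{(\nu)} \geq 0$, $a_{2}^{(\nu)} \geq 1$ and
$u_{\nu+3}=-fu_{\nu+1}-f'u_{\nu+2}$ with $0<f,f'<1$. If $u_{\nu+1}u_{\nu+2} \leq 0$,
this gives $\left| u_{\nu+3} \right|<\mu_{\nu}$. Otherwise we may take both
$u_{\nu+1}$ and $u_{\nu+2}$ to be positive. Then $u_{\nu}<u_{\nu+3}<0$ and the
same inequality holds. So $\mu_{\nu+3}<\mu_{\nu}$ for all $\nu \geq 1$, which is
impossible.
\end{proof}

\begin{lemma}
\label{lem:w}
Let $T_{j}$, $S_{j}$ and $\sigma_{j}=\pm 1$, for $j \in \bbZ$, be integer sequences
of period $L$, with $T_{j} \geq 8$ and $\left| S_{j} \right| \leq \max \left( T_{j},T_{j+1} \right)$.
There are real numbers $w_{j}>0$ and $\epsilon>1$ such that
\begin{equation}
\label{eq:w}
w_{j-1}=T_{j}w_{j}+S_{j}w_{j+1}+\sigma_{j+1}w_{j+2},
\end{equation}
$T_{j}/2 \leq w_{j-1}/w_{j} \leq 2T_{j}$ and $w_{j}=\epsilon w_{j+L}$ for all $j$.
\end{lemma}

\begin{proof}
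With indices taken modulo $L$, the map
\[
\left( \omega_{j} \right) \mapsto
\left( T_{j}+\frac{S_{j}}{\omega_{j+1}}+\frac{\sigma_{j+1}}{\omega_{j+1}\omega_{j+2}} \right)
\]
sends $\prod_{j} \left[ T_{j}/2,2T_{j} \right]$ into itself, since each fraction
is at most $T_{j}/4$ in absolute value. By Brouwer's theorem, it has a fixed
point. Put $w_{0}=1$, $w_{j-1}/w_{j}=\omega_{j}$ and
$\epsilon=\omega_{1} \cdots \omega_{L}$.
\end{proof}

We shall use vectors that store an integer, $r$. For $r \neq 0$, put
$\xi_{j}(r)=rw_{j}+\sigma_{j}w_{j+1}$, which has the sign of $r$. Writing
$P=w_{j-1}$, $w=w_{j}$ and $\xi=\xi_{j}(r)$, we define four {\it states of level $j$}:
\begin{align*}
\sA_{j}(r) &= (\xi,\,w,\,P),   & \sB_{j}(r,c) &= (P-w-c\xi,\,\xi,\,P), \\
\sC_{j}(r) &= (\xi,\,P-w,\,P), & \sD_{j}(r)   &= (P+\xi,\,w,\,P).
\end{align*}
Here $r<0$ in $\sD_{j}$, $r>0$ in the other three, and $c \geq 0$ is an integer,
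which we take to be $0$ except in $\sB_{j}$. A state is {\it small} if
$16(c+1)|r| \leq T_{j}$. As $|\xi| \leq 3|r|w/2$ and $P \geq T_{j}w/2$, a small state
satisfies
\begin{equation}
\label{eq:small}
w+(c+1)|\xi|<P/2.
\end{equation}

The next lemma shows that the JPA carries out exact integer division by the
stored integer.

\begin{lemma}
\label{lem:move}
For $r>0$, write $T_{j}=qr+h$ with $0 \leq h<r$ and put $r'=S_{j}-\sigma_{j}q$.
Each of the following passages takes the JPA at most three steps, provided that
the initial state is small and, in {\rm (a)} and {\rm (c)}, that the final state
is small too.

\noindent
{\rm (a)} If $h \geq 2$, then both $\sA_{j}(r)$ and $\sB_{j}(r,c)$ lead to
\[
\begin{cases}
\sA_{j+1}(r') & \text{if $\sigma_{j}=1$ and $r'>0$,} \\
\sD_{j+1}(r') & \text{if $\sigma_{j}=1$ and $r'<0$,} \\
\sC_{j+1}(r') & \text{if $\sigma_{j}=-1$ and $r'>0$.}
\end{cases}
\]
The passage from $\sA_{j}(r)$ to $\sA_{j+1}(r')$ does not need $h \geq 2$.

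\noindent
{\rm (b)} If $\sigma_{j}=-1$, $h \geq 2$, $r'>0$ and $16rr' \leq T_{j+1}$, then
$\sC_{j}(r)$ leads to a small state $\sB_{j+1}(r',c)$.

\noindent
{\rm (c)} If $\sigma_{j}=1$ and $S_{j} \geq 0$, then $\sD_{j}(r)$ leads to
$\sB_{j+1} \left( S_{j}+1,0 \right)$.
\end{lemma}

\begin{proof}
Put $v=w_{j+1}$, so $v \leq w/4$. In (a) and (b), put $\xi'=\xi_{j+1}(r')$. From
\eqref{eq:w}, we have
\[
e:=P-q\xi=hw+\xi'.
\]
By \eqref{eq:small} at level $j+1$, $|\xi'|<w/2$. So our hypotheses give
$0<e<\xi$ and $w<\xi$.

(a) One step takes $\sA_{j}(r)$ to $(w,e,\xi)$. By \eqref{eq:small}, the first
coordinate of $\sB_{j}(r,c)$ exceeds both $P/2$ and $\xi$. Also $e>w$ when
$h \geq 2$. Hence
\[
\sB_{j}(r,c) \longrightarrow (\xi,\,w+c\xi,\,P-w-c\xi) \longrightarrow (w,\,e-w,\,\xi).
\]
In both cases, the next step reduces the last two coordinates modulo $w$. The
remainder of $e$, or of $e-w$, is $\xi'$ if $r'>0$ and $w+\xi'$ if $r'<0$. The
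remainder of $\xi$ is $v$ if $\sigma_{j}=1$ and $w-v$ if $\sigma_{j}=-1$. This
gives the states listed.

(b) Here $e-w>w$ and $\xi<rw$, so $c=\lfloor \xi/(e-w) \rfloor$ satisfies
$c+1 \leq r$. Thus $\sB_{j+1}(r',c)$ is small. We have
\[
\sC_{j}(r) \longrightarrow (e-w,\,e,\,\xi) \longrightarrow (w,\,\xi-c(e-w),\,e-w).
\]
Modulo $w$, the last two coordinates are $-v-c\xi'$ and $\xi'$. By
\eqref{eq:small} at level $j+1$, the next step gives $(w-v-c\xi',\xi',w)$.

(c) By \eqref{eq:small}, one step takes $\sD_{j}(r)$ to $(w,-\xi,P+\xi)$. Modulo
$w$, we have $-\xi \equiv w-v$ and, by \eqref{eq:w},
$P+\xi \equiv \xi_{j+1} \left( S_{j}+1 \right)$. Both of these lie in $(0,w)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

The Newton polygon of $X^{p+1}+TX-1$ shows that it has one root
$z \in \bbF((1/t))$ with $|z|=|T|^{-1}$, and $p$ roots of absolute value
$|T|^{1/p}$. Since $p \nmid \deg T$, the latter belong to a factor that is
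irreducible over $\bbF((1/t))$. Also $z \notin \bbF(t)$, as $z$ is integral over
$\bbF[t]$ and $0<|z|<1$. So $z$ has degree $n$ over $\bbF(t)$, and
$1,\alpha_{1},\ldots,\alpha_{n-1}$ is a basis of $\bbF(t,z)$.

Since $|sz|<1$, we have $\ba^{(0)}=\mathbf{0}$, and we may take
$\bx^{(1)}=(\balpha,1)$. With $Z=z^{p}$, we have
\begin{equation}
\label{eq:frob}
1/z=T+Z \quad \text{and} \quad 1/Z=T^{p}+Z^{p}.
\end{equation}
We write $\ba^{(\nu)}$ above each arrow below. To verify a step, one checks the
identity \eqref{eq:step} using \eqref{eq:frob}, and notes that the last coordinate
of the new vector is strictly the largest in absolute value.

\subsection{$p=2$}
We have
\begin{align*}
\left( sz,\,z+z^{2},\,1 \right)
& \xrightarrow{(0,\,T/s)} \left( z+z^{2},\,z^{3},\,sz \right)
  \xrightarrow{(0,\,s)} \left( z^{3},\,sz^{2},\,z+z^{2} \right) \\
& \xrightarrow{(sT,\,T^{2}+T)} \left( sz^{5},\,z^{5}+z^{7},\,z^{3} \right)
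  =z^{3} \left( sZ,\,Z+Z^{2},\,1 \right).
\end{align*}
Up to a scalar, this is the first vector with $(z,T)$ replaced by
$\left( Z,T^{2} \right)$. So the calculation repeats.

\subsection{$p=3$}
For $\tau \in \bbF[t]$ with $s \mid \tau$ and $|s\tau|<|T|$, put
\[
V(z,s,\tau)=\left( sz,\, \left( 1+\tau^{2} \right)z-\tau z^{2}+z^{3},\, -\tau z+z^{2},\, 1 \right).
\]
Then $\bx^{(1)}=V(z,s,0)$, and
\begin{align*}
V(z,s,\tau)
& \xrightarrow{(\tau^{2}/s,\,-\tau/s,\,T/s)} \left( z-\tau z^{2}+z^{3},\,z^{2},\,z^{4},\,sz \right) \\
& \xrightarrow{(0,\,0,\,s)} \left( z^{2},\,z^{4},\,s\tau z^{2}-sz^{3},\,z-\tau z^{2}+z^{3} \right) \\
& \xrightarrow{(0,\,s\tau,\,T-\tau)} \left( z^{4},\,-sz^{3},\,z^{3}+z^{5},\,z^{2} \right) \\
& \xrightarrow{(-sT,\,T,\,T^{2})} z^{4} \left( -sZ,\,Z+z,\,z^{-2}-T^{2},\,1 \right).
\end{align*}
By \eqref{eq:frob}, $z^{-2}=T^{2}-TZ+Z^{2}$ and $z=Zz^{-2}=T^{2}Z-TZ^{2}+Z^{3}$. So the
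last vector is $z^{4}V(Z,-s,T)$. Since $s \mid T$ and $|sT|<\left| T^{3} \right|$, the
calculation repeats with $(z,T,s,\tau)$ replaced by $\left( Z,T^{3},-s,T \right)$.

In both cases, induction gives Table~\ref{table:a}. The degrees of its entries
are unbounded, so the expansion is not periodic.

\section{Proof of Theorem~\ref{thm:2}}

We choose the sequences in Lemma~\ref{lem:w} so that the stored integer runs a
counter. The counter decreases until it meets an integer in $(-N,N]$ that passes
every test. If it meets none, then Lemma~\ref{lem:move}(c) resets it.

\subsection{Choice of the sequences}

Put $H=N^{2}$, $\lambda=64(k+2)$, $K=d+3$, $L=2k+3$ and
\begin{gather*}
R_{1}=2\lambda M_{1} \cdots M_{k}Y^{K}, \qquad R_{i+1}=R_{i}^{K}, \\
U_{i}=R_{i}^{K}-\frac{R_{i}}{2M_{i}} \left( 2F_{i} \left( -R_{i} \right)+1 \right).
\end{gather*}
We take the sequences of period $L$ in Table~\ref{table:T}.

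\begin{table}[ht]
\begin{tabular}{lrll}
\hline
$j$    & $\sigma_{j}$ & $T_{j}$ & $S_{j}$ \\ \hline
$1$    & $1$  & $\lambda \left( 2H^{2}-H \right)$ & $R_{1}+\lambda H$ \\
$2$    & $1$  & $R_{1}^{2}/\lambda+2$             & $R_{1}+R_{1}/\lambda$ \\
$2i+1$ & $-1$ & $U_{i}$                           & $1$ \\
$2i+2$ & $-1$ & $U_{i}+\theta_{i}R_{i}/M_{i}$     & $R_{i+1}-R_{i}$ \\
$L$    & $1$  & $2R_{k+1}^{2}+2$                  & $2R_{k+1}+2H-1$ \\ \hline
\end{tabular}
\medskip
\caption{The sequences, where $1 \leq i \leq k$.}
\label{table:T}
\end{table}

Since $\left| F_{i} \left( -R_{i} \right) \right| \leq YR_{i}^{d}$, we have
\begin{equation}
\label{eq:U}
R_{i}^{K}/2 \leq U_{i} \leq 2R_{i}^{K} \quad \text{and} \quad T_{2i+3} \geq R_{i+1}^{2}
\qquad (1 \leq i \leq k).
\end{equation}
All the $T_{j}$ are at least $8$. Also $S_{1},S_{2} \leq T_{2}$,
$S_{2i+2} \leq T_{2i+3}$ and $S_{L} \leq T_{L}$. So Lemma~\ref{lem:w} applies.

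Throughout, the value, $x$, of the counter will satisfy
\begin{equation}
\label{eq:range}
2H-2H^{2}-k \leq x \leq H+1, \quad \text{and so} \quad |x| \leq (k+2)H^{2} \leq Y/\lambda.
\end{equation}

\subsection{Levels $L$, $1$ and $2$}
\label{subsect:control}

Suppose that we have a small state $\sA_{L}(r)$ or $\sB_{L}(r,c)$ with
$r=R_{k+1}+x$. As
\[
T_{L}=2 \left( R_{k+1}-x \right)r+\left( 2x^{2}+2 \right)
\]
and $2 \leq 2x^{2}+2<r$, the next stored integer is $\rho(x):=2(H+x)-1$. By
\eqref{eq:range}, $16|\rho(x)| \leq \lambda H^{2} \leq T_{1}$. So, with levels read
modulo $L$, Lemma~\ref{lem:move}(a) takes us to $\sA_{1}(\rho(x))$ if $x>-H$, and
to $\sD_{1}(\rho(x))$ if $x \leq -H$.

By Lemma~\ref{lem:move}(a) and (c), these lead respectively to
\begin{align*}
& \sA_{2} \left( R_{1}+y \right) && \text{with } y=\lambda H-\left\lfloor T_{1}/\rho(x) \right\rfloor, \\
& \sB_{2} \left( R_{1}+y,0 \right) && \text{with } y=\lambda H+1.
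\end{align*}
In both cases $|y| \leq Y$, so these states are small. Next,
\[
\frac{T_{2}}{R_{1}+y}=\frac{R_{1}-y}{\lambda}+\frac{y^{2}+2\lambda}{\lambda \left( R_{1}+y \right)},
\]
and the last term lies in $\left[ 2/ \left( R_{1}+y \right),1/\lambda \right)$. So the
quotient is $R_{1}/\lambda-\lceil y/\lambda \rceil$ and the remainder is at least
$2$. We arrive at the small state $\sA_{3} \left( R_{1}+g(x) \right)$, where
$g(x)=\lceil y/\lambda \rceil$.

If $x \leq -H$, then $g(x)=H+1$. If $x>-H$, then
\[
g(x)=H-\left\lfloor \frac{2H^{2}-H}{\rho(x)} \right\rfloor
=x-\left\lfloor \frac{x(2x-1)}{\rho(x)} \right\rfloor.
\]
So, for $x>-H$, the function $g$ is non-decreasing and
$2H-2H^{2} \leq g(x) \leq x$. Moreover, $g(x)=x$ if and only if
$(x-1)(2x-1)<2N^{2}$, that is,
\begin{equation}
\label{eq:fixed}
g(x)=x \quad \Longleftrightarrow \quad -N<x \leq N.
\end{equation}

\subsection{Levels $2i+1$ and $2i+2$}
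\label{subsect:test}

Put $\phi_{i}(x)=x$ if $x$ passes the $i$-th test, and $\phi_{i}(x)=x-1$ otherwise.
We show that a small state $\sA_{2i+1}(r)$ or $\sB_{2i+1}(r,c)$ with $r=R_{i}+x$
leads to a small state $\sB_{2i+3} \left( R_{i+1}+\phi_{i}(x),c' \right)$.

We drop the subscript $i$ from $R$, $U$, $F$, $M$ and $\theta$. Put
$\Delta=R/(2M)$, which is an integer, and write $F(x)=Mu+f$ with $0 \leq f<M$.
Since $R \equiv -x \bmod r$, we have
\[
U \equiv -\beta \bmod r, \quad \text{where } \beta=(2f+1)\Delta-\delta
\text{ and } \delta=(-x)^{K}+ux.
\]
As $|u| \leq Y^{d+1}$, we have $|\delta|+|x|+2 \leq 4Y^{K} \leq \Delta$. Hence
$2 \leq \beta \leq r-2$. So the remainder of $U$ modulo $r$ is at least $2$, and
the next stored integer, $r'=\lfloor U/r \rfloor+1$, satisfies $U=rr'-\beta$.
From \eqref{eq:U},
\[
2R \leq r' \leq 5R^{K-1}.
\]
Thus $\sC_{2i+2}(r')$ is small, and we reach it by Lemma~\ref{lem:move}(a).

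Now
\[
T_{2i+2}=rr'+\eta, \quad \text{where } \eta=(2\theta-2f-1)\Delta+\delta.
\]
Here $2 \leq |\eta| \leq R$, and $\eta>0$ if and only if $f<\theta$. So dividing
$T_{2i+2}$ by $r'$ gives the quotient $R+\phi_{i}(x)$ and a remainder of at least
$2$. The next stored integer is $r''=R_{i+1}+\phi_{i}(x)$. Finally,
\[
16r'r'' \leq 160R^{2K-1} \leq R_{i+1}^{2} \leq T_{2i+3},
\]
so Lemma~\ref{lem:move}(b) completes the passage.

\subsection{The expansion}

Put $r_{0}=R_{1}+\lambda H+1$ and start the JPA from
\[
\bx^{(0)}=\sB_{2} \left( r_{0},0 \right)=\left( w_{1}-w_{2},\,r_{0}w_{2}+w_{3},\,w_{1} \right).
\]
Let $\phi=\phi_{k} \circ \cdots \circ \phi_{1}$. This function is non-decreasing,
it satisfies $x-k \leq \phi(x) \leq x$, and its fixed points are the integers that
pass every test. Define
\[
\chi_{1}=\phi(H+1), \qquad \chi_{i+1}=\phi \left( g \left( \chi_{i} \right) \right)
\quad \text{as long as } \chi_{i}>-H.
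\]
These values, and the intermediate ones, satisfy \eqref{eq:range}. By
Subsections~\ref{subsect:control} and \ref{subsect:test}, the expansion passes
through $\sA_{iL+1} \left( \rho \left( \chi_{i} \right) \right)$ if $\chi_{i}>-H$. If
$\chi_{i} \leq -H$, it passes through
$\sB_{iL+2} \left( r_{0},0 \right)=\epsilon^{-i}\bx^{(0)}$.

Suppose that no integer in $(-N,N]$ passes every test. By \eqref{eq:fixed}, the
$\chi_{i}$ decrease strictly, so some $\chi_{i} \leq -H$ and the expansion is purely
periodic. By monotonicity and \eqref{eq:fixed}, $\chi_{i} \geq N-ik \geq 0$ for
$i \leq N/k$. At $\sA_{iL+1} \left( \rho \left( \chi_{i} \right) \right)$, we have
$1/\alpha_{1}^{(\nu)}=\rho \left( \chi_{i} \right)+w_{2}/w_{1}$. These numbers are
distinct, so $\ell_{1} \geq \lfloor N/k \rfloor$.

Suppose instead that $x^{*} \in (-N,N]$ passes every test. By monotonicity,
$\chi_{i} \geq x^{*}>-H$ for all $i$. The $\chi_{i}$ do not increase, so they are
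eventually constant. Hence there is an $\ell \leq 3L=6k+9$ with
\begin{equation}
\label{eq:shift}
\bx^{(\nu+\ell)}=\epsilon^{-1}\bx^{(\nu)}
\end{equation}
for all large $\nu$. So the expansion is periodic and $\ell_{1} \mid \ell$.

If it were purely periodic, then $\ba^{(\nu+\ell)}=\ba^{(\nu)}$ for all
$\nu \geq 0$. Each step is an invertible linear map, so \eqref{eq:shift} would hold
for $\nu=0$ too, giving $\bx^{(\ell)}=\sB_{L+2} \left( r_{0},0 \right)$. But the
expansion contains a small state $\sA_{L+2}(r)$. By \eqref{eq:small}, these two
vectors are different, yet they have the same last coordinate. This is
impossible, since last coordinates decrease strictly along the expansion.

\subsection{The matrix $\Gamma$}

Put
\[
W_{j}=\begin{pmatrix} T_{j} & S_{j} & \sigma_{j+1} \\ 1 & 0 & 0 \\ 0 & 1 & 0 \end{pmatrix},
\qquad
G=\begin{pmatrix} 1 & -1 & 0 \\ 0 & r_{0} & 1 \\ 1 & 0 & 0 \end{pmatrix}
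\]
and $\Gamma=GW_{2}W_{3} \cdots W_{L+1}G^{-1}$. All these matrices have determinant
$\pm 1$. Since $R_{1}/\lambda$ and $R_{i}/ \left( 2M_{i} \right)$ are polynomials over
$\bbZ$ in the data, so are the entries of $\Gamma$. By Lemma~\ref{lem:w},
$\Gamma\bx^{(0)}=\epsilon\bx^{(0)}$.

By Lemma~\ref{lem:indep}, the coordinates of $\bx^{(0)}$ span a space of dimension
$3$ over $\bbQ$. It is also a vector space over $\bbQ(\epsilon)$, and $\epsilon$ is
irrational, being a unit greater than $1$. So $\epsilon$ has degree $3$ and the
characteristic polynomial of $\Gamma$ is irreducible.

In both cases above, $\bx^{(\nu)}=\epsilon^{i}\bx^{(\nu')}$ for some $\nu<\nu'$ and
$i \geq 1$. Inverting the steps between them gives a non-negative integer matrix
with a positive eigenvector for the eigenvalue $\epsilon^{i}$. This eigenvalue is
therefore the spectral radius of that matrix, and no conjugate of $\epsilon$
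exceeds $\epsilon$ in absolute value. So $\bx^{(0)}$ is a positive multiple of
$\left( 1,\balpha(\Gamma) \right)$, which completes the proof.

\section{Proof of Theorem~\ref{thm:3}}

\subsection{Parts (a) and (b)}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, no algorithm
decides whether a polynomial $Q=\sum_{\mathbf{u}} Q_{\mathbf{u}}y_{1}^{u_{1}} \cdots y_{m}^{u_{m}}$
over $\bbZ$ has a zero in non-negative integers. We convert this problem into
tests by a standard coding with digits (see Jones \cite{Jo}).

Let $Q$ have total degree $d \geq 1$. Put $e_{i}=(d+1)^{i-1}$, $E=e_{m+1}$ and
\[
b=4 \cdot d! \, (mt)^{d} \sum_{\mathbf{u}} \left| Q_{\mathbf{u}} \right|,
\qquad N=b^{E}/2.
\]
Our first $m$ tests are $\left( X,b^{e_{i+1}},tb^{e_{i}} \right)$ for $1 \leq i \leq m$.
No negative $x>-N$ passes the last of these. Looking at digits in base $b$, we see
that the integers in $(-N,N]$ that pass all of them are exactly
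\begin{equation}
\label{eq:digits}
x=y_{1}b^{e_{1}}+\cdots+y_{m}b^{e_{m}} \quad \text{with } 0 \leq y_{i}<t.
\end{equation}

For such an $x$,
\[
(1+x)^{d}=\sum_{u_{1}+\cdots+u_{m} \leq d} \mu_{\mathbf{u}} \,
y_{1}^{u_{1}} \cdots y_{m}^{u_{m}} \, b^{\langle \mathbf{u} \rangle},
\]
where the multinomial coefficients, $\mu_{\mathbf{u}}$, divide $d!$ and the exponents
$\langle \mathbf{u} \rangle=\sum_{i} u_{i}e_{i}$ are distinct and less than $E$. Put
\[
C=\sum_{\mathbf{u}} \frac{d!\,Q_{\mathbf{u}}}{\mu_{\mathbf{u}}} \, b^{E-\langle \mathbf{u} \rangle}.
\]
Multiplying out gives $C(1+x)^{d}=\sum_{j} \gamma_{j}b^{j}$, with integers
$\gamma_{j}$ that satisfy $\sum_{j} \left| \gamma_{j} \right| \leq b/4$ and
$\gamma_{E}=d!\,Q \left( y_{1},\ldots,y_{m} \right)$. Hence $F(X)=C(1+X)^{d}+b^{E}/2$
satisfies
\[
F(x) \equiv \gamma_{E}b^{E}+v \bmod b^{E+1} \quad \text{with } 0<v<b^{E}.
\]
So the integer in \eqref{eq:digits} passes our final test,
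$\left( F,b^{E+1},b^{E} \right)$, if and only if $Q \left( y_{1},\ldots,y_{m} \right)=0$.

All these data lie in $\bbZ[t]$, and we can compute an integer $c$ such that
$Y=ct^{c}$ is allowed in Theorem~\ref{thm:2} for all $t \geq 1$. We obtain a
periodic cubic family, $\Gamma(t)$, computable from $Q$.

If $Q$ has no zero in non-negative integers, then every expansion in the family
is purely periodic and $\ell_{1} \to \infty$ with $t$. If $Q$ has such a zero, then
for all large $t$, the expansion is not purely periodic and
$\ell_{1} \leq 6m+15$. This proves (a) and (b).

\subsection{Part (c)}

Manders and Adleman \cite{MA} proved that it is NP-complete to decide, given
positive integers $a$, $b$ and $c$ in binary, whether $x^{2} \equiv a \bmod b$ has a
solution with $0 \leq x \leq c$. Apply Theorem~\ref{thm:2} with $N=c+1$, the tests
$(X,2N,N)$ and $\left( X^{2}-a,b,1 \right)$, and the least allowed $Y$. Since $k=d=2$
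are fixed, $\Gamma$ is computed in polynomial time. The expansion of
$\balpha(\Gamma)$ is periodic, and it is purely periodic if and only if there is
no such solution.

\section{Remarks on the Real Case}

\subsection{Period lengths and units}

For $n=2$, if a unit $\epsilon>1$ preserves the lattice $\bbZ+\bbZ\alpha_{1}$, then
$\ell_{1}=O(\log \epsilon)$. This fails for $n=3$. Take the single test $(1,2,1)$,
which no integer passes, and the least allowed $Y$. Theorem~\ref{thm:2} gives a
purely periodic expansion with $\ell_{1} \geq N$. Its lattice is preserved by a unit
$\epsilon>1$ with $\epsilon \leq \prod_{j=1}^{L} 2T_{j}=N^{O(1)}$. So the period
length can be exponentially large in $\log \epsilon$.

\subsection{Theorem~\ref{thm:1} in characteristic $0$}

The proof of Theorem~\ref{thm:1} for $p=2$ depends on the fact that
$z,z^{2},z^{4},\ldots$ all generate the same ring over $\bbF[t]$. If instead $T$ is
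a positive integer and $z^{3}+Tz=1$, then $\bbZ \left[ z^{2} \right]=\bbZ[z]$ still
holds, but $\bbZ \left[ z^{4} \right]$ has index $2T^{3}+1$ in this ring. So the
construction does not carry over to $\bbQ$, where the Question remains open.

\end{document}
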